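\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\tO}{\widetilde{\mathscr{O}}}
\newcommand{\aut}{\mathscr{A}ut^{<0}_\mu}
\newcommand{\homscr}{\mathscr{H}\!om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\Be}{\mathsf{Be}}
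\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof of the RH correspondence for closed 1-forms]
{A short proof of the Riemann--Hilbert correspondence for closed 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shamoto's Riemann--Hilbert correspondence of Deligne--Malgrange type for closed $1$-forms, including the assertion that the two categories are abelian. The tools are the removable singularity theorem, a Neumann series, and Gaussian elimination. No splitting of the filtration over a half circle is needed.

We also make a necessary correction to the definition of morphisms on the de Rham side.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives an elementary proof of the main theorem of \cite{Sh26}, which extends the Riemann--Hilbert correspondence of Deligne and Malgrange \cite{De,Ma}. We state the theorem in \S\ref{intro RH} and review its earlier proof in \S\ref{intro background}. Our argument is outlined in \S\ref{intro idea}.

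\subsection{Riemann--Hilbert correspondence of Deligne--Malgrange type}\label{intro RH}
The exponential integrals attached to a closed $1$-form depend on a parameter $z$. Their Stokes matrices are in general not constant: the entries are series in the functions $e^{\lambda/z}$, where $\lambda$ runs over the periods of the form. Kontsevich--Soibelman \cite{KS} describe this by wall-crossing structures. Shamoto \cite{Sh26} describes it by a filtered sheaf of rings $\A_\mu$ on the circle, built from the period map $\mu\colon L\to\C$.

Given $\mu$ and a finite set $C$ of exponential factors, there are two categories. An object of $\dR_{C,\mu}$ is a vector space over the field of convergent Laurent series, identified on sectors with an elementary connection, with transition maps defined over $\A_\mu$. An object of $\Be_{C,\mu}$ is a filtered $\A_\mu$-module which is locally graded.

\begin{theorem}[Theorem \ref{main}; {\cite[Theorem 3.17]{Sh26}}]
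The de Rham functor
\[\DR^\mu\colon \dR_{C,\mu}\longrightarrow\Be_{C,\mu}\]
is an equivalence of abelian categories.
\end{theorem}

The hypotheses, the objects and the functor are those of \cite{Sh26}. One point in the definition of morphisms has to be corrected. In \cite[Definition 3.5]{Sh26}, a morphism $(f,f^0)$ satisfies an equation $\Theta f\Xi^{-1}=f^0$, where $\Xi$ and $\Theta$ are the sectorial identifications, called lifts. If the lifts are kept fixed, as printed, the functor is not full. One must allow them to change by the same group that contains the transition maps. Remark \ref{printed} gives a counterexample to the printed version and shows that the correction is forced.

\subsection{Background}\label{intro background}
The proof in \cite{Sh26}, the only earlier one known to us, rests on the existence and uniqueness of a splitting of the filtration over every generic half circle \cite[Theorem 3.12]{Sh26}. That result is obtained from a vanishing lemma in \v{C}ech cohomology and an appendix of estimates in Fr\'echet spaces. It is used, together with internal homomorphisms, to prove full faithfulness. It is used again to prove that $\Be_{C,\mu}$ is abelian, following the classical argument for Stokes-filtered local systems (\cite[Propositions 2.2 and 2.4]{HS}, \cite{Sa}). Essential surjectivity is deduced from a classification by non-abelian cohomology and the Malgrange--Sibuya theorem. Filtered modules of this kind were introduced for difference equations in \cite{Sh22}.

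\subsection{Main idea of our approach}\label{intro idea}
A filtered map between graded modules is a constant matrix, its leading part, plus an exponentially small term. Once this is known, there are three steps.
\begin{itemize}
\item A filtered morphism is a holomorphic matrix of moderate growth on a punctured disc, so it is meromorphic. This gives full faithfulness.
\item An exponentially small cocycle is split by a partition of unity and a Neumann series. This gives essential surjectivity.
\item A morphism and its leading part have the same rank, since they agree formally. Hence a Schur complement vanishes, and one step of Gaussian elimination makes the morphism locally graded. This gives kernels and cokernels.
\end{itemize}
The first step is the classical mechanism of \cite{De,Ma,Sa}. It also occurs in \cite{Sh26}, and we observe that it suffices by itself. The second step is the Malgrange--Sibuya theorem in Gevrey form (see \cite{LR}), which we prove rather than quote. The method, a smooth splitting followed by a $\bar\partial$-correction, goes back to Malgrange (cf.\ \cite{Ma}), and the Gevrey estimate is the usual one from the Ramis--Sibuya theorem. The third step replaces the splitting theorem. We have not seen it used for Stokes structures before.

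\subsection{Contents of the paper}
Notation is fixed in \S\ref{prelim}. In \S\ref{RH} we define the categories and the functor, and prove what is needed about $\A_\mu$. The three steps are carried out in \S\ref{proof}. No result of \cite{Sh26} is used, and its application to curves is not discussed.

\section{Preliminary}\label{prelim}

\subsection{Sheaves on a circle}
Let $\K$ be the field of convergent Laurent series in $z$. Let $S^1$ be the circle of directions at $z=0$, whose points we denote by their arguments $\theta$. A \emph{cyclic covering} of $S^1$ is a finite covering by open arcs $I_k$, indexed cyclically, in which only consecutive arcs meet. Every open covering has a cyclic refinement.

Let $\tO$ be the sheaf on $S^1$ whose stalk at $\theta$ consists of the germs of holomorphic functions on small sectors around the direction $\theta$. Its stalks are integral domains. We define three subsheaves by requiring an estimate on a small sector around each direction:
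\begin{align*}
\A^{\leqslant0}&:\quad |h(z)|\le M|z|^{-N}\ \text{ for some }M,N;\\
\A^{<0}&:\quad |h(z)|\le Me^{-a/|z|}\ \text{ for some }M,a>0;\\
\A&:\quad \Big|h(z)-\sum_{n<N}h_nz^n\Big|\le M^{N+1}N!\,|z|^N\ \text{ for some }M,(h_n)\text{ and all }N.
\end{align*}
Sections of $\A^{\leqslant0}$ are called \emph{moderate}, and sections of $\A^{<0}$ \emph{exponentially small}. We use the basic facts of Gevrey asymptotics \cite[Chapter 4]{Ba}: $\A$ is a sheaf of rings, $h\mapsto\widehat h=\sum h_nz^n$ is a ring homomorphism with kernel $\A^{<0}$, and $h$ is invertible in $\A$ if $h_0\ne0$. By the removable singularity theorem,
\begin{equation}\label{Riemann}
\text{the global sections of }\A^{\leqslant0}\text{ are the elements of }\K.
\end{equation}

Write $b'<_\theta b$ if $\re(e^{-\ii\theta}(b'-b))<0$, and $b'\leqslant_\theta b$ if $b'<_\theta b$ or $b'=b$. Put $\A^{\leqslant b}=e^{b/z}\A^{\leqslant0}$ and $\A^{<b}=e^{b/z}\A^{<0}$. Then
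\begin{equation}\label{strict}
\A^{<b}_\theta=\bigcup_{b'<_\theta b}\A^{\leqslant b'}_\theta ,
\end{equation}
as one sees by taking $b'=b-\varepsilon e^{\ii\theta}$ with $\varepsilon>0$ small.

Tensor products of $\K$-vector spaces with these sheaves are taken over $\C\{z\}$. A section of $\Hom_\K(E,F)\otimes\tO$ is called moderate, or exponentially small, if its matrix in $\K$-bases is so.

\subsection{Elementary connections}\label{elementary}
Let $C\subset\C$ be finite. An \emph{elementary connection} with exponential factors in $C$ is a connection $(E^0,\nabla^0)$ over $\K$ isomorphic to
\[\bigoplus_{c\in C}\Big(\K^{r_c},\ d-(c-zA_c)\frac{dz}{z^2}\Big),\qquad A_c\in M_{r_c}(\C).\]
Its flat sections form a local system $V=\bigoplus_cV_c\subset E^0\otimes\tO$, where $V_c$ is spanned by the columns of $e^{-c/z}z^{-A_c}$. Every family $(V_c)$ of local systems of finite rank arises in this way, since invertible matrices have logarithms.

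A \emph{flat frame} is a local basis $(v_j)$ of $V$ in which each $v_j$ lies in some $V_{c_j}$. As $z^{\pm A_c}$ is moderate, the sections $e^{c_j/z}v_j$ form a basis of $E^0\otimes\A^{\leqslant0}$ over $\A^{\leqslant0}$.

Let $F^0$ be a second elementary connection, with flat sections $W=\bigoplus_cW_c$ and a flat frame $(w_i)$, $w_i\in W_{c'_i}$. For a local section $\phi$ of $\Hom_\K(E^0,F^0)\otimes\tO$, write $\phi(v_j)=\sum_i\phi_{ij}w_i$. Then
\begin{equation}\label{growth}
\begin{aligned}
\phi\text{ is moderate}&\iff\phi_{ij}\in\A^{\leqslant c'_i-c_j}\text{ for all }i,j,\\
\phi\text{ is exponentially small}&\iff\phi_{ij}\in\A^{<c'_i-c_j}\text{ for all }i,j.
\end{aligned}
\end{equation}
Consequently, \emph{flat $\K$-linear maps $E^0\to F^0$ are the same as families of morphisms of local systems $V_c\to W_c$.} Indeed, such a family is moderate, hence meromorphic by \eqref{Riemann}. Conversely, a flat map sends $V$ to $W$. For $c\neq c'$, its component $V_c\to W_{c'}$ vanishes in the directions where $1\notin\A^{\leqslant c'-c}$, and therefore everywhere.

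\section{Riemann--Hilbert correspondence}\label{RH}
Let $L$ be a free abelian group of finite rank, with a norm on $L\otimes\R$. Let $\mu\colon L\to\C$ be a homomorphism with the \emph{support property}: $|\mu(\gamma)|\ge R\|\gamma\|$ for some $R>0$ and all $\gamma\in L$. Thus $\mu$ identifies $L$ with a discrete subgroup $\Gamma\subset\C$, and $\|\gamma\|$ is comparable to $|\mu(\gamma)|$. Let $C\subset\C$ be a finite set whose elements are distinct modulo $\Gamma$. All elementary connections below have exponential factors in $C$.

\subsection{A filtered sheaf of rings}
For an open arc $I$, consider the series $\sum_{\lambda\in\Gamma}a_\lambda e^{\lambda/z}$ with $a_\lambda\in\C$ such that
\begin{itemize}
\item $a_\lambda=0$ unless $\lambda\leqslant_\theta0$ for all $\theta\in I$, and
\item $\sum|a_\lambda|\varrho^{|\lambda|}<\infty$ for some $\varrho>0$.
\end{itemize}
They converge, by \eqref{tail} below. Let $\sR\subset\tO$ be the sheaf of functions which are locally sums of such series, and put
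\[\A_\mu=\sum_{\lambda\in\Gamma}e^{\lambda/z}\sR,\qquad
\A_\mu^{\leqslant b}=\A_\mu\cap\A^{\leqslant b},\qquad
\A_\mu^{<b}=\A_\mu\cap\A^{<b}.\]

\begin{lemma}\label{ring}
The sheaf $\A_\mu$ is a sheaf of rings with the following properties.
\begin{enumerate}
\item $\A_\mu^{\leqslant b}=\C e^{b/z}\oplus\A_\mu^{<b}$ if $b\in\Gamma$, and $\A_\mu^{\leqslant b}=\A_\mu^{<b}$ otherwise.
\item $1+\A_\mu^{<0}$ is a sheaf of groups under multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in one stalk. After rotating $z$ and $\Gamma$, we may take $\theta=0$. For $\delta,t>0$ and a series $h=\sum a_\lambda e^{\lambda/z}$, put
\[P_\delta=\{\lambda\in\Gamma\mid\re\lambda\le-\delta|\lambda|\},\qquad
\|h\|_t=\sum|a_\lambda|e^{t\re\lambda}.\]
The set $P_\delta$ is closed under addition, so the series supported in $P_\delta$ with $\|h\|_t<\infty$ form a Banach algebra. The germs of $\sR$ are the sums of these series, for varying $\delta$ and $t$. Hence $\sR$ and $\A_\mu$ are sheaves of rings. On a small sector we have $\re(\lambda/z)\le-\delta|\lambda|/(2|z|)$ for all $\lambda\in P_\delta$. If also $|z|\le\delta/(4t)$, then
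\begin{equation}\label{tail}
\sum_{\lambda\in P_\delta,\ |\lambda|\ge m}|a_\lambda e^{\lambda/z}|\le\|h\|_t\,e^{-\delta m/(4|z|)}\qquad(m\ge0).
\end{equation}

(1) A germ $h$ of $\A_\mu$ is a finite sum of germs of $\sR$ multiplied by exponentials. As $\Gamma$ is discrete, $h$ is the sum of a series with $\|h\|_t<\infty$ for large $t$, all but finitely many of whose exponents lie in one $P_\delta$. Let $p$ be the finite sum of the terms with $\re\lambda\ge\re b$. By \eqref{tail} with $m$ large, $h-p\in\A_\mu^{<b}$.

Suppose that $p$ has a non-zero term with $\lambda\ne b$. There are directions $\theta'$ arbitrarily close to $0$ such that $b<_{\theta'}\lambda$ and the exponents of $p$ are totally ordered by $\leqslant_{\theta'}$. Along such a ray the largest term dominates, and $e^{-b/z}p$ grows exponentially. So $h\in\A^{\leqslant b}$ forces $p$ to be a multiple of $e^{b/z}$, and $p=0$ if $b\notin\Gamma$. This proves (1).

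(2) Let $h\in\A_\mu^{<0}$. The argument above with $b=0$ gives $p=0$. Thus all exponents of $h$ have negative real part, and so they all lie in one $P_\delta$. By dominated convergence, $\|h\|_t<1$ for large $t$. Then $g=\sum_n(-h)^n$ converges in the Banach algebra, and $(1+h)^{-1}=g=1-hg$ lies in $1+\A_\mu^{<0}$.
\end{proof}

The proof also shows that $\A_\mu^{\leqslant0}=\sR$, in agreement with the notation of \cite{Sh26}.

\subsection{Graded modules}
For an elementary connection $E^0$ with flat frame $(v_j)$, put
\[\G(E^0)=\A_\mu V=\bigoplus_j\A_\mu v_j\subset E^0\otimes\tO,\qquad
\G(E^0)_{\leqslant b}=\bigoplus_j\A_\mu^{\leqslant b+c_j}v_j .\]
This is the filtration by growth: $\G(E^0)_{\leqslant b}=\G(E^0)\cap(E^0\otimes\A^{\leqslant b})$.

Let $\sH^{\leqslant0}(E^0,F^0)$ be the sheaf of moderate maps $\phi$ whose entries $\phi_{ij}$ in flat frames lie in $\A_\mu$. Let $\sH^{<0}(E^0,F^0)$ be the subsheaf of exponentially small ones. By \eqref{growth}, these conditions read
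\[\phi_{ij}\in\A_\mu^{\leqslant c'_i-c_j}\qquad\text{and}\qquad\phi_{ij}\in\A_\mu^{<c'_i-c_j},\]
respectively. Since $v_j\in\G(E^0)_{\leqslant-c_j}$, the sheaf $\sH^{\leqslant0}(E^0,F^0)$ consists exactly of the filtered $\A_\mu$-linear maps $\G(E^0)\to\G(F^0)$. Under composition, $\sH^{<0}$ is an ideal in $\sH^{\leqslant0}$. We put
\[\aut(E^0)=\id+\sH^{<0}(E^0,E^0).\]
By \eqref{strict}, this is the sheaf with the same name in \cite[\S3.2]{Sh26}, written in a flat frame.

\begin{lemma}\label{leading}
We have
\[\sH^{\leqslant0}(E^0,F^0)=\Big(\bigoplus_{c\in C}\homscr(V_c,W_c)\Big)\oplus\sH^{<0}(E^0,F^0),\]
and $\aut(E^0)$ is a sheaf of groups.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{ring} (1), because $c'_i-c_j\in\Gamma$ only if $c'_i=c_j$. For $g\in\aut(E^0)$, the determinant lies in $\A_\mu\cap(1+\A^{<0})$, so it is invertible in $\A_\mu^{\leqslant0}$ by Lemma \ref{ring} (2). By Cramer's rule, $g^{-1}$ is moderate and has entries in $\A_\mu$ in a flat frame. Hence $g^{-1}-\id=g^{-1}(\id-g)$ lies in $\sH^{<0}$.
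\end{proof}

We call the component of $\phi\in\sH^{\leqslant0}$ in $\bigoplus_c\homscr(V_c,W_c)$ its \emph{leading part} $\sigma(\phi)$. We have $\sigma(\phi\psi)=\sigma(\phi)\sigma(\psi)$, and $\aut(E^0)$ is defined by the equation $\sigma(g)=\id$.

\subsection{De Rham category}
\begin{definition}\label{def dR}
An object of $\dR_{C,\mu}$ consists of a finite-dimensional $\K$-vector space $E$, an elementary connection $E^0$, a cyclic covering $(I_k)$, and isomorphisms
\[\Xi_k\colon E\otimes\A_{|I_k}\longrightarrow E^0\otimes\A_{|I_k}\]
such that $\Xi_k\Xi_l^{-1}$ is a section of $\aut(E^0)$ on each overlap. We denote the object by $E$. A \emph{lift} of $E$ is an isomorphism, over some open set, which is locally of the form $g\Xi_k$ with $g\in\aut(E^0)$.

A morphism $E\to F$ is a pair of a $\K$-linear map $f\colon E\to F$ and a flat map $f^0\colon E^0\to F^0$ such that
\begin{equation}\label{mor}
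\Theta f\,\Xi^{-1}-f^0\in\sH^{<0}(E^0,F^0)
\end{equation}
near each point of $S^1$, for lifts $\Xi$ of $E$ and $\Theta$ of $F$.
\end{definition}

Condition \eqref{mor} says that $\Theta f\Xi^{-1}$ lies in $\sH^{\leqslant0}$ and has leading part $f^0$. So it does not depend on the lifts and is stable under composition. Proposition \ref{normal} will show that it holds if and only if
\begin{equation}\label{mor exact}
\Theta f\,\Xi^{-1}=f^0
\end{equation}
near each point for \emph{some} lifts.

\begin{remark}\label{printed}
In \cite[Definition 3.5]{Sh26}, equation \eqref{mor exact} is required for restrictions of the given lifts $\Xi_k$ and $\Theta_l$. This leaves too few morphisms. Take $\Gamma=\Z$, $C=\{0\}$, and $E=F=E^0=F^0=\K$ with $\nabla^0=d$. Choose a cyclic covering with $I_0\subset(-\pi/2,\pi/2)$ in which $\theta=0$ belongs to $I_0$ only. Let $\Theta_0=1+e^{-1/z}$, and let all other $\Xi_k$ and $\Theta_k$ be $1$. The de Rham functor sends both objects to $\A_\mu$. But the equation $(1+e^{-1/z})f=f^0$, with $f\in\K$ and $f^0\in\C$, has only the zero solution. So the functor would not be full.

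By \S\ref{FF}, the filtered morphisms on the Betti side are exactly those induced by pairs satisfying \eqref{mor}. Hence, with the objects and the functor of \cite{Sh26}, this is the only choice of morphisms for which the theorem can hold.
\end{remark}

\subsection{Betti category}
A \emph{filtered $\A_\mu$-module} is an $\A_\mu$-module $\sL$ with $\A_\mu^{\leqslant0}$-submodules $\sL_{\leqslant b}$, $b\in\C$, such that the stalks at $\theta$ increase with respect to $\leqslant_\theta$, and $e^{\lambda/z}\sL_{\leqslant b}=\sL_{\leqslant b+\lambda}$ for $\lambda\in\Gamma$. Put
\[(\sL_{<b})_\theta=\sum_{b'<_\theta b}(\sL_{\leqslant b'})_\theta,\qquad
\gr_b\sL=\sL_{\leqslant b}/\sL_{<b},\qquad\gr\,\sL=\bigoplus_{b\in\C}\gr_b\sL.\]
The group ring $\C[\Gamma]$ acts on $\gr\,\sL$ through the functions $e^{\lambda/z}$. We give $\A_\mu\otimes_{\C[\Gamma]}\gr\,\sL$ the filtration whose term of index $b$ is $\sum_{b'}\A_\mu^{\leqslant b-b'}\otimes\gr_{b'}\sL$.

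\begin{definition}
An object of $\Be_{C,\mu}$ is a filtered $\A_\mu$-module $\sL$ such that
\begin{itemize}
\item each $\gr_b\sL$ is a local system of finite rank, zero unless $b\in-C+\Gamma$;
\item locally on $S^1$ there is a filtered isomorphism $\eta\colon\A_\mu\otimes_{\C[\Gamma]}\gr\,\sL\to\sL$ with $\gr(\eta)=\id$.
\end{itemize}
Morphisms are the $\A_\mu$-linear maps preserving the filtrations.
\end{definition}

\begin{lemma}\label{Betti}
\begin{enumerate}
\item A filtered $\A_\mu$-module which is locally isomorphic to modules of the form $\G(E^0)$ belongs to $\Be_{C,\mu}$.
\item For $\sL\in\Be_{C,\mu}$ there are an elementary connection $E^0$, a cyclic covering $(I_k)$, and filtered isomorphisms $\eta_k\colon\G(E^0)_{|I_k}\to\sL_{|I_k}$ with $\eta_k^{-1}\eta_l\in\aut(E^0)$ on the overlaps.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{strict}, $\G(E^0)_{<b}=\bigoplus_j\A_\mu^{<b+c_j}v_j$. So Lemma \ref{ring} (1) gives $\gr_{\lambda-c}\G(E^0)=e^{\lambda/z}V_c$ for $\lambda\in\Gamma$ and $c\in C$, and the other graded pieces vanish. It also shows that a filtered map $\phi$ acts on $\gr_{-c}=V_c$ by $\sigma(\phi)$. Thus $\G(E^0)=\A_\mu\otimes_{\C[\Gamma]}\gr\,\G(E^0)$ as filtered modules. This proves (1), because the conditions defining $\Be_{C,\mu}$ are local and invariant under isomorphism.

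For (2), choose $E^0$ with $V_c\simeq\gr_{-c}\sL$. Then $\gr\,\sL\simeq\C[\Gamma]\otimes_\C V$, so $\A_\mu\otimes_{\C[\Gamma]}\gr\,\sL\simeq\G(E^0)$. Take for $\eta_k$ the local isomorphisms in the definition. Then $\sigma(\eta_k^{-1}\eta_l)=\id$.
\end{proof}

\subsection{De Rham functor}
For $E\in\dR_{C,\mu}$, define $\DR^\mu(E)\subset E\otimes\tO$ and its filtration locally by
\[\DR^\mu(E)=\Xi^{-1}\G(E^0),\qquad\DR^\mu(E)_{\leqslant b}=\Xi^{-1}\G(E^0)_{\leqslant b},\]
where $\Xi$ is a lift. This is the $\A_\mu$-span of the flat sections of $\Xi^{-1}\nabla^0\Xi$, filtered by growth, as in \cite[\S3.4]{Sh26}. It is independent of $\Xi$ by Lemma \ref{leading}, and belongs to $\Be_{C,\mu}$ by Lemma \ref{Betti} (1). For a morphism $(f,f^0)$, condition \eqref{mor} shows that $f$ restricts to a filtered map $\DR^\mu(E)\to\DR^\mu(F)$. We obtain an additive functor.

\begin{theorem}\label{main}
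The categories $\dR_{C,\mu}$ and $\Be_{C,\mu}$ are abelian, and the functor $\DR^\mu\colon\dR_{C,\mu}\to\Be_{C,\mu}$ is an equivalence.
\end{theorem}

\section{A proof of Theorem \ref{main}}\label{proof}

\subsection{Full and faithful}\label{FF}
Let $\varphi\colon\DR^\mu(E)\to\DR^\mu(F)$ be a filtered morphism. The sections $\Xi^{-1}v_j$ form both an $\A_\mu$-basis of $\DR^\mu(E)$ and an $\tO$-basis of $E\otimes\tO$. So $\varphi$ extends uniquely to a global section $f$ of $\Hom_\K(E,F)\otimes\tO$.

Since $\varphi$ is filtered, $\Theta f\Xi^{-1}$ lies in $\sH^{\leqslant0}(E^0,F^0)$ for all lifts $\Xi$ and $\Theta$. Lifts and their inverses are moderate. Hence $f$ is moderate, and $f\in\Hom_\K(E,F)$ by \eqref{Riemann}.

The leading part $\sigma(\Theta f\Xi^{-1})$ does not depend on the lifts. It is therefore a global family of morphisms $V_c\to W_c$, that is, a flat map $f^0\colon E^0\to F^0$ (\S\ref{elementary}). The pair $(f,f^0)$ is a morphism inducing $\varphi$, and both of its members are determined by $\varphi$. Thus $\DR^\mu$ is fully faithful.

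\subsection{Essential surjectivity}\label{ES}
\begin{lemma}[Malgrange--Sibuya]\label{MS}
Let $(I_k)$ be a finite open covering of $S^1$. Let $g_{kl}$ be sections of $1+M_n(\A^{<0})$ on $I_k\cap I_l$ with $g_{kl}g_{lm}=g_{km}$. Then there are sections $\Xi_k$ of $GL_n(\A)$ on $I_k$ with $\Xi_k=g_{kl}\Xi_l$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\chi_l)$ on $S^1$ subordinate to the covering. Regard $\chi_l$ as a function of $\arg z$, and put
\[G_k=\sum_l\chi_l\,g_{kl}.\]
This is a germ of a smooth matrix along $I_k$, and $G_k=g_{kl}G_l$. Write $\bar\partial=\partial/\partial\bar z$. Since $\bar\partial\chi_l=O(1/|z|)$, both
\[G_k-1=\sum_l\chi_l(g_{kl}-1)\qquad\text{and}\qquad\bar\partial G_k=\sum_l(\bar\partial\chi_l)(g_{kl}-1)\]
are exponentially small. So $G_k$ is invertible, and $\omega=G_k^{-1}\bar\partial G_k$ does not depend on $k$. By compactness of $S^1$, the matrix $\omega$ is defined on a punctured disc, where $|\omega(z)|\le Me^{-a/|z|}$ for some $M,a>0$. Here $|\cdot|$ is the operator norm.

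Let $D=\{|z|\le r\}$ with $r$ small, and let $dA$ be the area measure. On continuous matrix functions on $D$, with the sup norm, consider the operator
\[(TU)(z)=\frac1\pi\int_D\frac{\omega(t)U(t)}{t-z}\,dA(t).\]
We have $\int_D|t-z|^{-1}dA(t)\le4\pi r$ for $z\in D$, so $\|T\|\le4rM$. Choose $r$ with $4rM\le1/3$. Then $U=\sum_{m\ge0}T^m1$ satisfies $U=1+TU$ and $\|U-1\|\le1/2$.

Since $1/(\pi z)$ is a fundamental solution of $\bar\partial$, we have $\bar\partial U=-\omega U$ as distributions in the interior of $D$. Hence $\Xi_k=G_kU$ satisfies $\bar\partial\Xi_k=0$. It is therefore holomorphic, and $\Xi_k=g_{kl}\Xi_l$.

It remains to find its asymptotic expansion. In $U=1+TU$, insert
\[\frac1{t-z}=\sum_{m<N}\frac{z^m}{t^{m+1}}+\frac{z^N}{t^N(t-z)},\]
and use $e^{-a/|t|}\le N!\,a^{-N}|t|^N$. This gives constant matrices $U_m$, with $U_0=U(0)$, such that
\[\Big|U(z)-\sum_{m<N}U_mz^m\Big|\le\tfrac12\,N!\,a^{-N}|z|^N\qquad(N\ge1).\]
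The difference $\Xi_k-U=(G_k-1)U$ is exponentially small. So $\Xi_k$ has entries in $\A$, with constant term $U(0)$. This term is invertible, hence $\Xi_k\in GL_n(\A)$.
\end{proof}

Given $\sL\in\Be_{C,\mu}$, take $E^0$, $(I_k)$ and $(\eta_k)$ from Lemma \ref{Betti} (2). Identify $E^0$ with $\K^n$ and apply Lemma \ref{MS} to $g_{kl}=\eta_k^{-1}\eta_l$. As $\Xi_k\Xi_l^{-1}=g_{kl}$ lies in $\aut(E^0)$, the $\Xi_k$ make $E=\K^n$ an object of $\dR_{C,\mu}$. On the overlaps we have $\eta_k\Xi_k=\eta_l\Xi_l$. These maps glue to a filtered isomorphism $\DR^\mu(E)\to\sL$. Thus $\DR^\mu$ is an equivalence.

\subsection{Kernels and cokernels}
\begin{proposition}\label{normal}
Let $(f,f^0)\colon E\to F$ be a morphism in $\dR_{C,\mu}$. Near each point of $S^1$ there are lifts $\Xi$ and $\Theta$ with $\Theta f\Xi^{-1}=f^0$.
\end{proposition}

\begin{proof}
Start with any lifts near $\theta$. Put $\phi=\Theta f\Xi^{-1}$, and let $r$ be the rank of $f^0$. Taking asymptotic expansions in \eqref{mor} gives
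\[\widehat\Theta f\,\widehat\Xi^{-1}=f^0\qquad\text{over }\C(\!(z)\!).\]
So $f$ has rank $r$. Hence $\phi$ has rank $r$ over the fraction field of $\tO_\theta$.

Since $f^0$ maps each $V_c$ to $W_c$, we can choose flat frames with $f^0v_j=w_j$ and $c_j=c'_j$ for $j\le r$, and $f^0v_j=0$ for $j>r$. In these frames
\[f^0=\begin{pmatrix}1_r&0\\0&0\end{pmatrix},\qquad
\phi=\begin{pmatrix}P&Q\\Q'&S\end{pmatrix},\]
where the $(i,j)$ entries of $P-1_r$, $Q$ and $Q'$ lie in $\A_\mu^{<c'_i-c_j}$. The matrix $\operatorname{diag}(P,1)$ belongs to the group $\aut(E^0)$. So $P$ is invertible, and the entries of $P^{-1}-1_r$ satisfy the same condition.

The rank of $\phi$ is $r+\operatorname{rank}(S-Q'P^{-1}Q)$. Therefore $S=Q'P^{-1}Q$, that is,
\[\phi=g'f^0g,\qquad
g'=\begin{pmatrix}P&0\\Q'&1\end{pmatrix},\qquad
g=\begin{pmatrix}1_r&P^{-1}Q\\0&1\end{pmatrix}.\]
Here $g'\in\aut(F^0)$ and $g\in\aut(E^0)$. The lifts $g\,\Xi$ and $(g')^{-1}\Theta$ have the required property.
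\end{proof}

Both categories are additive. Let $\varphi$ be a morphism in $\Be_{C,\mu}$. By \S\ref{FF} and \S\ref{ES}, we may assume that $\varphi=\DR^\mu(f,f^0)$. By Proposition \ref{normal}, and in the frames of its proof, $\varphi$ is locally isomorphic to the filtered map
\[\G'\oplus\G''\longrightarrow\G'\oplus\G''',\qquad(x,y)\longmapsto(x,0).\]
Here $\G'$, $\G''$ and $\G'''$ are spanned by $(v_j)_{j\le r}$, $(v_j)_{j>r}$ and $(w_i)_{i>r}$, respectively.

Give the sheaf kernel and the sheaf cokernel of $\varphi$ their induced filtrations. They are locally isomorphic to $\G''$ and $\G'''$, so they belong to $\Be_{C,\mu}$ by Lemma \ref{Betti} (1). They have the universal properties of a kernel and a cokernel, by the definition of the induced filtrations. The canonical map from the coimage to the image is locally the identity of $\G'$, so it is a filtered isomorphism.

Hence $\Be_{C,\mu}$ is abelian, and so is the equivalent category $\dR_{C,\mu}$. This completes the proof of Theorem \ref{main}.\qed

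\begin{remark}
The series and the support property are used only in Lemma \ref{ring}. The same proof therefore applies to any subgroup $\Gamma\subset\C$, with $\A_\mu$ replaced by any sheaf of $\C$-subalgebras of $\tO$ which contains the functions $e^{\lambda/z}$, $\lambda\in\Gamma$, and has properties (1) and (2) of that lemma.
\end{remark}

\end{document}
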